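\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bg}{\mathbf{g}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}

\title[Waring's problem for Laurent polynomials]
{Short proofs in Waring's problem for polynomials and Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Im and Larsen proved that non-constant Laurent polynomials in characteristic
$0$ satisfy the Easier Waring's Problem. They also proved that bounded sums
of values of a non-constant $f\in\bbq[x]$ cover $\bbq$ if $\deg f$ is odd,
and a half-line in $\bbq$ if $\deg f$ is even. We give short proofs of both
theorems. For the first, we isolate a monomial by dilating the variable. For
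the second, we use subset sums to cancel power sums one degree at a time.
The only result quoted is Lagrange's four-square theorem.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert \cite{Hilbert} solved Waring's Problem (WP) by showing that a bounded
number of $d$th powers suffices to represent any natural number as a sum.
Kamke \cite{Kamke} extended this from powers to polynomials. Wright
\cite{Wright} showed that when subtraction is allowed, the question becomes a
matter of finite differences; this version is the Easier Waring's Problem
(EWP).

Bo-Hae Im and Michael Larsen \cite{IL} studied both problems for the values
of a rational function on a field. They have two main theorems, one on the
EWP for Laurent polynomials and one on WP for polynomials over $\bbq$. In
this paper we reprove both at full strength, as Theorems~\ref{main-Laurent}
and~\ref{main-poly}, along with the vector-valued form of the first.

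The proof of the first theorem in \cite{IL}, like a related argument of
Larsen and Nguyen \cite{LN}, is an induction on the set of exponents, with a
case analysis leading to the study of ring homomorphisms $K^S\to K$. Over
number fields, the theorem is also contained in earlier work of Bjorn Poonen
\cite{Poonen}, who treated all rational functions whose poles are defined
over the field by cancelling poles among fractional linear substitutes of the
function. Our argument is closest to his. For Laurent polynomials, a single
explicit combination of the substitutions $x\mapsto 2^ix$ removes all
monomials but one, over any field of characteristic $0$, and Wright's
differencing finishes the proof.

The proof of the second theorem in \cite{IL} uses Bertini's theorem, Brauer's
theorem on $p$-adic solubility, and a Hasse principle obtained by Browning
and Heath-Brown with the circle method. Another route is to clear
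denominators in Kamke's theorem on simultaneous sums of powers \cite{Kamke}.
We follow Liouville and Hilbert in starting from the four-square theorem.
Traditionally, one then reaches higher degrees through Hilbert's identities,
which are proved by integration and convexity or by quadrature at the roots
of Hermite polynomials, with a further argument to make the coefficients
rational \cite{Hilbert,Hausdorff,Ellison}. We replace them with
Proposition~\ref{complete}, an induction whose only unknown at each step,
once a sign is arranged, is one positive rational number. It relies on the
triangular relation between the power sums of a list and those of its subset
sums, an idea which Selfridge and Straus \cite{SS} used for a different
purpose (see also \cite{Fomin}). We have not seen this induction elsewhere.
The number of summands it produces is very large.

\section{Generalities}

In what follows, $K$ is a field of characteristic $0$. For $X\subseteq K$, we
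write $\Sigma_N X$ for the set of sums of exactly $N$ elements of $X$, with
repetitions allowed. For $f\in K(x)$, we write $f(K)$ for the set of values
of $f$ away from its poles. Our terminology is that of \cite{IL}.

\begin{defn}
A set $X\subseteq\bbq$ is an \emph{open base} if some $\Sigma_N X$ contains
$J\cap\bbq$ for a non-empty open interval $J\subseteq\bbr$. It is a
\emph{base}, a \emph{positive base}, or a \emph{negative base} if $J$ can be
taken to be $\bbr$, unbounded above, or unbounded below, respectively. A
function $f\in\bbq(x)$ \emph{satisfies WP} if $f(\bbq)$ is a base.
\end{defn}

The first lemma is the classical differencing argument of \cite{Wright}.

\begin{lem}\label{difference}
If $h\in K[x]$ has degree $d\ge1$, then
\begin{equation}\label{linear}
\ell(x):=\sum_{i=0}^{d-1}(-1)^{d-1-i}\binom{d-1}{i}h(x+i)
\end{equation}
has degree exactly $1$. Hence every element of $K$ is a sum of $2^{d-1}$
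terms $\pm h(y)$ with $y\in K$.
\end{lem}

\begin{proof}
The operation $h(x)\mapsto h(x+1)-h(x)$ lowers the degree of a non-constant
polynomial by exactly $1$, and $d-1$ applications give $\ell$. A polynomial
of degree $1$ maps $K$ onto $K$.
\end{proof}

The second is a form of the density argument in \cite[Proposition~2.5]{IL}.

\begin{lem}\label{spread}
Let $f\in\bbq[x]$, and let $J$ be an open interval with
$J\cap\bbq\subseteq\Sigma_N f(\bbq)$. Then
$(f(\bbr)+J)\cap\bbq\subseteq\Sigma_{N+1}f(\bbq)$.
\end{lem}

\begin{proof}
If $c\in(f(\bbr)+J)\cap\bbq$, the set $\{y\in\bbr\mid c-f(y)\in J\}$ is open
and non-empty, so it contains a rational $y$. Then
$c-f(y)\in\Sigma_N f(\bbq)$.
\end{proof}

\section{The EWP for Laurent polynomials}

The goal of this section is \cite[Theorem~3.1]{IL}:

\begin{theorem}\label{main-Laurent}
For each non-constant $f\in K[x,1/x]$, there is a positive integer $N$ such
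that every element of $K$ is a sum of $N$ terms $\pm f(y)$ with $y\in K^*$.
\end{theorem}

We obtain it in the stronger form \cite[Theorem~3.2]{IL}.

\begin{theorem}\label{main-stronger}
For a finite set $S$ of non-zero integers, put
$\bg(y):=(y^s)_{s\in S}\in K^S$ and
$$X_k:=\Bigl\{\sum_{i=1}^k\bg(x_i)-\sum_{i=1}^k\bg(y_i)\Bigm|
x_i,y_i\in K^*\Bigr\}.$$
Then $X_N=K^S$ for some positive integer $N$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-Laurent} from
Theorem~\ref{main-stronger}]
Write $f=a_0+\sum_{s\in S}a_sx^s$ with $0\notin S$. The linear form
$(c_s)\mapsto\sum_s a_sc_s$ is non-zero, so it maps $X_N=K^S$ onto $K$. It
sends $\bg(x)-\bg(y)$ to $f(x)-f(y)$, so $2N$ terms suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-stronger}]
We have $0\in X_k=-X_k$ and $X_k+X_l=X_{k+l}$. It is therefore enough to show
that each coordinate axis $Ke_t$, $t\in S$, lies in some $X_k$. Choose a
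positive integer $M$ such that
$$P(T):=M\prod_{s\in(S\cup\{0\})\setminus\{t\}}(T-2^s)=\sum_i n_iT^i$$
has integer coefficients. For $y\in K^*$, the $s$-coordinate of
$\sum_i n_i\bg(2^iy)$ is $P(2^s)y^s$. Thus
\begin{equation}\label{dilate}
\sum_i n_i\,\bg(2^iy)=P(2^t)\,y^t e_t,
\end{equation}
and $P(2^t)\neq0$ since $K$ has characteristic $0$. As $\sum_i n_i=P(1)=0$,
the left side of (\ref{dilate}) lies in $X_k$, where $k:=\frac12\sum_i|n_i|$.

Put $d:=|t|$. Replacing $y$ by $1/y$ if $t<0$, we get $P(2^t)y^de_t\in X_k$
for all $y\in K^*$, and this also holds for $y=0$. Lemma~\ref{difference},
applied to $h(x)=P(2^t)x^d$, now gives $Ke_t\subseteq X_{2^{d-1}k}$.
\end{proof}

For example, when $f(x)=x+1/x$ and $t=1$, identity (\ref{dilate}) yields
$$2f(4y)-3f(2y)+f(y)=3y.$$

\begin{cor}
Every non-zero odd $f\in\bbq[x,1/x]$ satisfies WP.
\end{cor}

\begin{proof}
In Theorem~\ref{main-Laurent}, replace each term $-f(y)$ by $f(-y)$.
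\end{proof}

\section{Waring's problem for polynomials}

We turn to \cite[Theorem~4.1]{IL}:

\begin{theorem}\label{main-poly}
Let $f\in\bbq[x]$ have degree $d\ge1$. For $d$ odd, $f(\bbq)$ is a base. For
$d$ even, it is a positive base if the leading coefficient is positive, and a
negative base if the leading coefficient is negative.
\end{theorem}

The task is to remove the minus signs from (\ref{linear}). For a finite list
$A$ of rational numbers, with repetitions allowed, put
$p_j(A):=\sum_{\alpha\in A}\alpha^j$; in particular, $p_0(A)$ is the length
of $A$. We will place each rational $x\in[0,d]$ in a list whose first $d$
power sums do not depend on $x$. Up to a constant, $-f(x)$ is then the sum of
the values of $f$ at the other entries.

The sign we need comes from the classical recursion for the cumulants of a
Bernoulli random variable.

\begin{lem}\label{negative}
For each $k\ge3$, there are positive integers $a,b$ such that in the Taylor
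expansion
$$L(z):=\log\frac{a+be^z}{a+b}=\sum_{j\ge1}\kappa_j\frac{z^j}{j!},$$
the number $\kappa_k$ is rational and negative.
\end{lem}

\begin{proof}
The function $\sigma:=L'=be^z/(a+be^z)$ satisfies $\sigma'=\sigma(1-\sigma)$.
Hence $L^{(j)}=Q_j(\sigma)$, where
$$Q_1(T)=T,\qquad Q_{j+1}(T)=T(1-T)Q_j'(T).$$
Each $Q_j$ is an integer polynomial of degree $j$, independent of $a$ and
$b$. Since $k\ge3$, the non-constant polynomial $Q_{k-1}$ vanishes at both
$0$ and $1$. Its derivative is therefore negative somewhere in $(0,1)$, and
so at a rational point $b/(a+b)$ with $a,b$ positive integers. Then
$\kappa_k=Q_k(b/(a+b))$ is rational and negative.
\end{proof}

\begin{prop}\label{complete}
Let $d$ and $k$ be positive integers. To each $x\in[0,d]\cap\bbq$ one can
assign a finite list $A_x$ of rational numbers, containing $x$, in such a way
that $p_0(A_x),\ldots,p_k(A_x)$ are independent of $x$.
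\end{prop}

\begin{proof}
By Lagrange's theorem, every non-negative integer is a sum of four squares of
integers. Since $u/v=uv/v^2$, we can write $d^2-x^2=y_1^2+\cdots+y_4^2$ with
$y_i\in\bbq$. The list $(x,-x,y_1,-y_1,\ldots,y_4,-y_4)$ has $p_0=10$,
$p_1=0$, and $p_2=2d^2$. This settles $k\le2$.

Now let $k\ge3$, and suppose that lists $A_x$, of length $n$, work for $k-1$.
Take $a,b$ from Lemma~\ref{negative}, and define $B_x$ by multiplying out:
$$\prod_{\alpha\in A_x}(a+be^{\alpha z})=\sum_{\beta\in B_x}e^{\beta z}.$$
Thus $B_x$ lists the subset sums of $A_x$, with positive integer
multiplicities. Expanding both sides in powers of $z$, we find
$$(a+b)^n\exp\Bigl(\sum_{j\ge1}\kappa_j\,p_j(A_x)\frac{z^j}{j!}\Bigr)
=\sum_{j\ge0}p_j(B_x)\frac{z^j}{j!}.$$
Inside the exponential, the terms with $j<k$ are independent of $x$.
Comparing coefficients up to $z^k$ shows that $p_0(B_x),\ldots,p_{k-1}(B_x)$
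and
$$p_k(B_x)-(a+b)^n\kappa_k\,p_k(A_x)$$
are independent of $x$. Write $-(a+b)^n\kappa_k=u/v$ with $u,v$ positive
integers. The list made of $u$ copies of $A_x$ and $v$ copies of $B_x$ works
for $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-poly}]
Apply Proposition~\ref{complete} with $k=d$. The length $n$ of $A_x$ and the
rational number $C:=\sum_{\alpha\in A_x}f(\alpha)$ are independent of $x$.
Removing one entry $x$ from $A_x$ gives
\begin{equation}\label{flip}
C-f(x)\in\Sigma_{n-1}f(\bbq)\qquad\text{for all }x\in[0,d]\cap\bbq.
\end{equation}
Take $h=f$ in (\ref{linear}), and let $r$ and $s$ be the numbers of terms
with sign $+$ and $-$, counted with multiplicity. For $x\in[0,1]\cap\bbq$,
every argument $x+i$ lies in $[0,d]$. Applying (\ref{flip}) to the terms with
sign $-$, we obtain
$$\ell(x)+sC\in\Sigma_N f(\bbq),\qquad N:=r+s(n-1).$$
As $\ell+sC\in\bbq[x]$ has degree $1$, these values include all rational
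points of a non-empty open interval $J$. The theorem follows from
Lemma~\ref{spread}, because $f(\bbr)$ is $\bbr$ when $d$ is odd, and is a
half-line in the direction of the leading coefficient when $d$ is even.
\end{proof}

We end by noting that in odd degree, even Lagrange's theorem can be avoided.
The following variant of differencing, which may well be folklore, is
independent of the arguments above.

\begin{prop}
If $f\in K[x]$ has odd degree $d$, then $\Sigma_{2^{d-1}}f(K)=K$.
\end{prop}

\begin{proof}
For $m=d,d-1,\ldots,1$, we construct two polynomials of degree $m$ with
opposite leading coefficients, each a sum of $2^{d-m}$ polynomials
$f(\pm x+b)$ with $b\in K$. For $m=d$, take $f(x)$ and $f(-x)$. Let $g,h$ be
such a pair for some $m\ge2$, and let $a$ be the leading coefficient of $g$.
Then
$$g(x+b)+h(x)=(mab+c)x^{m-1}+\text{lower terms},$$
with $c$ independent of $b$. The two values of $b$ with $mab+c=\pm1$ give a
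pair for $m-1$. At $m=1$, either polynomial maps $K$ onto $K$.
\end{proof}

\end{document}
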